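\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\ep}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\br}[2]{\{#1\,|\,#2\}}
\newcommand{\f}{\tfrac}
\renewcommand{\arraystretch}{1.45}

\title{Two Higgs Doublet Model at two loops:\\ the rational vertices of the Yukawa and scalar sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The two-loop rational counterterms of ultraviolet origin are derived in closed form for QCD coupled to any number of fermions and colour-singlet scalars, with arbitrary masses, Yukawa matrices and quartic couplings. With the known pure QCD corrections, they form the complete two-loop set for the generic Two Higgs Doublet Model at vanishing electroweak gauge couplings. The counterterm of the charged Higgs coupling to top and bottom quarks is given as an illustration.
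\end{abstract}

\section{Introduction}

The large Yukawa and quartic couplings of the Two Higgs Doublet Model (2HDM) make two-loop corrections relevant, and these are at present computed one observable at a time, see e.g.\ Ref.~\cite{BEV}. One-loop amplitudes, in contrast, are generated automatically from the model of Refs.~\cite{D1,D2}. Since the generators build the loop numerators in four dimensions, that model has to provide the rational $R_2$ vertices~\cite{OPP} together with the ultraviolet (UV) counterterms.

Two-loop generators are being developed along the same lines~\cite{LZ}. They rely on the formula of Pozzorini, Zhang and Zoller~\cite{PZZ} for the renormalised amplitude of a graph $\Gamma$ in $D=4-2\ep$ dimensions,
\begin{equation}
\mathbf R\bar{\mathcal A}_{2,\Gamma}=\mathcal A_{2,\Gamma}+\sum_\gamma\big(\delta Z_{1,\gamma}+\delta\tilde Z_{1,\gamma}+\delta\mathcal R_{1,\gamma}\big)\cdot\mathcal A_{1,\Gamma/\gamma}+\delta Z_{2,\Gamma}+\delta\mathcal R_{2,\Gamma}.
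\label{master}
\end{equation}
The amplitudes on the right have four-dimensional numerators and $D$-dimensional denominators. For each one-loop subgraph $\gamma$, $\delta\mathcal R_1$ is the usual $R_2$ vertex and $\delta\tilde Z_1$ removes the poles proportional to $\tilde q^2$, the square of the $(D-4)$-dimensional part of the momentum. For infrared-finite graphs, Ref.~\cite{PZZ} shows that $\delta\mathcal R_{2,\Gamma}$ is linear in the integrand and vanishes if $\Gamma$ is superficially convergent. Otherwise it is a homogeneous polynomial in the masses and momenta, whose degree is the degree of divergence. Such vertices exist at every loop order~\cite{DT}.

Their values are known for QED~\cite{PZZ,PZZ2}, for Yang--Mills theories~\cite{LPZZ1} and for the $\mathcal O(\alpha_s^2)$ corrections to the Standard Model~\cite{LPZZ2}. The recent extension to effective operators is at one loop~\cite{V}. To our knowledge, no $\delta\mathcal R_2$ vertex with an internal scalar line has been given, even in the Standard Model. All of them are derived here in the limit of vanishing electroweak gauge couplings, together with the gluon corrections to the purely scalar vertices.

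\section{Generation of the rational vertices at two loops}

We use the Euclidean Lagrangian
\begin{equation}
\mathcal L=\mathcal L_{\rm YM}+\f12(\partial\phi_a)^2+V(\phi)+\bar\psi(\slashed\partial+i\slashed A+m+X)\psi,\qquad
X=y^a\phi_a,\quad y^a=Y^aP_R+Y^{a\dagger}P_L .
\label{lag}
\end{equation}
The $\phi_a$ are real colour singlets, $V$ is any quartic polynomial, $m$ is diagonal and $A_\mu=g_sA^A_\mu T^A$. We define $U_{ab}=\partial_a\partial_bV$, $V_{abc}=\partial_cU_{ab}$, $C=g_s^2T^AT^A$ and $C_A=g_s^2N_c$. The gluon is in the Feynman gauge, the scheme is $\overline{\rm MS}$, and $\gamma_5$ anticommutes as in Ref.~\cite{LPZZ2}.

Square brackets denote products of the matrices $y^a$, $m$ and $X$ with alternating daggers, the last factor having none. For example, $[aXb]=y^aX^\dagger y^b$ and $[ab]=y^{a\dagger}y^b$. The trace $\Tr$ runs over spin, flavour and colour, and $N^{ab}=\Tr[ab]$. A pair $(x,y)$ of numbers stands for $x/\ep+y$. The vertices to be computed are
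\begin{equation}
(16\pi^2)^2\,\delta\mathcal L=\rho_V+\f12\rho_\phi^{ab}\,\partial\phi_a\!\cdot\!\partial\phi_b+\bar\psi\big(\slashed\partial\rho_\psi+\rho_M+i\slashed A\rho_g\big)\psi+\rho_{A\phi}+\rho_A .
\label{dL}
\end{equation}

\paragraph{The graphs.}
Purely scalar graphs have no numerator and do not contribute. Graphs with a coloured leg and no internal scalar are covered by Refs.~\cite{LPZZ1,LPZZ2} and are left out of Eq.~\eqref{dL}.

Without external fermions, what remains is a fermion loop crossed by one boson line. With an open fermion line there are four topologies: the rainbow, the crossed graph, the fermion loop inserted in a scalar line, and three scalar lines meeting at $V_{abc}$. The other graphs with an open line do not contribute. A scalar subloop on a scalar line is an insertion of dimension two, and a fermion loop with one or three scalar legs needs a mass by chirality. Both make the graph superficially convergent. A loop with a single gluon leg vanishes by colour. No new ghost vertex arises, because the antighost momentum factorises.

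Traces with one $\gamma_5$ require four independent external vectors. They could only enter the three- and four-gluon vertices, where they multiply $\tr(Y^aY^{a\dagger}-Y^{a\dagger}Y^a)=0$.

\paragraph{Fermion chains.}
Let $t$ be the $D$-dimensional square of the momentum $q$, let $q^2=zt$ be its four-dimensional square, and set $u=1-z$. Let $2h$ be the dimension of the numerator algebra. Both versions of a graph then follow from one expression. The four-dimensional numerator corresponds to $h=2$, and the $D$-dimensional one to $h=2-\ep$, $z=1$. A bar denotes the second substitution.

Expand the propagators $(m-i\slashed q)/(t+m^2)$ in $m$ and insert constant fields $X$. A term of the resulting chain is labelled by a word $w$ in the letters $m$ and $X$ and equals
\begin{equation}
S_w=\frac{(-1)^jz^{\nu(w)}}{t^{j+1}}\times\begin{cases}-i\slashed q\,[w],&|w|=2j,\\ [w]^\dagger,&|w|=2j+1.\end{cases}
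\label{chain}
\end{equation}
The letters $X$ cut $w$ into runs of $m$, possibly empty. Each run of even length supplies one $\slashed q$, and each pair of those gives $zt$. Hence
\begin{equation}
\nu(w)=\big\lfloor\f12\,\#\{\text{runs of even length}\}\big\rfloor .
\end{equation}
For instance $\nu(m)=\nu(mX)=0$, $\nu(X)=\nu(XX)=1$ and $\nu(XXXX)=2$. The difference between $m$ and $X$ is the effect described by auxiliary vacuum insertions in Ref.~\cite{LPZZ2}. The empty word gives $S=-i\slashed q/t$.

\paragraph{Reduction to one loop.}
As in Refs.~\cite{LPZZ1,LPZZ2}, each graph is Taylor expanded in masses and external momenta until it is logarithmically divergent. Its three chains then fall off with powers $d_1+d_2+d_3=8$, $d_i\ge1$. The subgraph obtained by removing chain $i$ has degree $d_i-4$, so each term has at most one subdivergence.

Let $q$ be the momentum of a chain with the largest $d_i$. The other two have $d_i\le3$ and are infrared safe. Changing a mass in a denominator only adds superficially convergent terms. A regulator mass $M$ is therefore needed in the $q$ chain only, as in infrared rearrangement~\cite{Vl}.

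The subgraph is now a massless one-loop integral $f(h,z)\,t^{-\ep}$, and the rest of the graph is a factor $P(h,z)$. With $f_{-1}(z)=\lim\ep f(2,z)$ and $r=\lim\,(\bar f-f(2,1))$, the one-loop counterterms in the two versions are
\begin{equation}
\bar c=-f_{-1}(1)/\ep,\qquad c=-f_{-1}(z)/\ep+r .
\end{equation}
For the scalar self-energy $r$ is replaced by $rz$, since its rational vertex is proportional to $q^2$.

We normalise the measure by $\int_k(\bar k^2+1)^{-2}=1/\ep$. Then $\int_q=(1+\ep+\mathcal O(\ep^2))\int dt\,t^{1-\ep}$, followed by the angular average
\begin{equation}
\langle z^j\rangle=\prod_{i=2}^{j+1}\frac{i}{i-\ep},
\end{equation}
where $\langle\cdot\rangle$ also sets $h=2$. The radial integrals are
\[
\int_0^\infty\frac{dt\;t^{n-1-l\ep}}{(t+M^2)^{n}}=\frac1{l\ep}-\ln M^2-\sum_{i=1}^{n-1}\frac1i+\mathcal O(\ep),
\]
with $l=2$ for the graph and $l=1$ for its counterterm. The finite part is the same for both. It multiplies $\bar P(\bar f+\bar c)-\langle P(f+c)\rangle$, which is $\mathcal O(\ep)$ by the definition of $c$. Equation~\eqref{master} therefore gives, for the coefficient of the term in $\delta\mathcal R_2$,
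\begin{equation}
\br Pf=\frac{1+\ep}{\ep}\Big[\f12\big(\bar P\bar f-\langle Pf\rangle\big)+\bar P\bar c-\langle Pc\rangle\Big]+\mathcal O(\ep).
\label{bracket}
\end{equation}
If there is no subdivergence, $Pf=F=\sum_jF_j(h)z^j$ is finite and this reduces to
\begin{equation}
\{F\}=-\frac12\sum_j\Big[F_j'(2)+F_j(2)\sum_{i=2}^{j+1}\frac1i\Big].
\label{finite}
\end{equation}
Fixed external vectors are handled with $q_\mu q_\nu\to zt\,\delta_{\mu\nu}/(2h)$ and its rank-four analogue, whose denominator is $4h(h+1)$.

\paragraph{The subgraphs.}
Set $k'=k+q$, $z_k=k^2/\bar k^2$ and $t=1$. One Feynman parameter gives
\begin{align}
B_{\nu\nu'}&=\int_k\frac{z_k^\nu z_{k'}^{\nu'}}{\bar k^2\bar k'^2}:\qquad B_{00}\equiv B_0\equiv G=\frac1\ep+2+\mathcal O(\ep),\qquad B_{10}\equiv B_1=\frac G2(h+\ep z),\nonumber\\
B_{11}&=G\Big\{\frac{1-\ep}{6-4\ep}\big[h(h+1)-2\ep(h+1)z+\ep(1+\ep)z^2\big]+\ep hz\Big\},\nonumber\\
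L_\nu&=\int_k\frac{z_k^\nu\,k\cdot k'}{\bar k^4\bar k'^2}:\qquad L_0=\frac G2(h-\ep z),\quad
L_1=G\,\frac{(h+1)\big[h(2-\ep)-\ep z\big]-\ep(1-\ep^2)z^2}{12-8\ep},\\
\Pi&=-\int_k\frac{k\cdot k'}{\bar k^2\bar k'^2}=G\,\frac{h+(1-\ep)z}{6-4\ep},\qquad
\int_k\frac{k_\mu}{\bar k^2\bar k'^2}=-\frac G2q_\mu,\qquad
\int_k\frac{k_\mu k_\nu}{\bar k^4\bar k'^2}=\frac G4(\delta_{\mu\nu}+2\ep q_\mu q_\nu).\nonumber
\end{align}
The finite integrals are needed at $\ep=0$ only:
\begin{gather}
\int_k\frac{z_k^\nu k_\mu}{\bar k^4\bar k'^2}=-K_\nu q_\mu,\quad K_0=1,\quad K_1=\frac{h+1+z}4,\qquad
E=\int_k\frac{k\cdot k'}{\bar k^4\bar k'^4}=h-z,\nonumber\\
\int_k\frac{k_\mu k_\nu k_\rho}{\bar k^6\bar k'^2}=-\f14q_\mu q_\nu q_\rho-\f18(\delta_{\mu\nu}q_\rho+\delta_{\mu\rho}q_\nu+\delta_{\nu\rho}q_\mu).
\label{rank3}
\end{gather}

A scalar line spanning a chain $S_w$ adds $-y^aS_wy^a$ to the integrand of the effective action, and a gluon line adds $C\gamma_\mu S_w\gamma_\mu$. The one-loop corrections are thus
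\begin{equation}
\begin{array}{ll}
\text{fermion self-energy:}& i\slashed q\,\sigma,\qquad\sigma=\f12G\,[aa]+(h-1)G\,C,\\
\text{letter $w$ at zero momentum:}& B_{\nu(w)}\big(-[awa]+2hCw\big),\\
\text{scalar vertex, fermion momenta $0,q$:}& L_0\big(-[bab]+2hCy^a\big),\\
\text{gluon vertex, same momenta:}& \f i2G\big((h-1)\gamma_\mu+\ep\slashed q\gamma_\mu\slashed q\big)g_sT^A[aa],\\
\text{scalar self-energy:}& N^{ab}\,\Pi .
\end{array}
\label{sub}
\end{equation}
The gluon vertex, shown for scalar exchange, averages to $i\gamma_\mu L'\,g_sT^A[aa]$ with $L'=(h-1)L_0/h$. The last line implies $\delta\tilde Z_1=-N^{ab}\tilde q^2/(3\ep)$. Inserting a self-energy multiplies a fermion propagator by $-z\sigma$ and a scalar propagator by $-N^{ab}\Pi$.

As an example of Eq.~\eqref{bracket}, take $P=z$ and $f=B_1$. Then $\bar f=G$, $\langle Pf\rangle=G(1+\ep+\f23\ep^2)$, $\bar c=-1/\ep$ and $\langle Pc\rangle=-1/\ep-1-\ep/2$. Hence $\br z{B_1}=(\f12,-\f13)$. Table~\ref{t1} lists the basic brackets.

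\begin{table}[ht]
\centering
$\begin{array}{c|cccc}
f&j=0&j=1&j=2&j=3\\\hline
G&(0,0)&(\f14,-\f18)&(\f5{12},-\f{11}{72})&(\f{13}{24},-\f{41}{288})\\
(h-1)G&(\f12,-\f12)&(\f34,-\f18)&(\f{11}{12},\f{13}{72})&(\f{25}{24},\f{127}{288})\\
2hG&(1,-1)&(2,-\f12)&(\f83,\f1{18})\\
B_1&(\f14,-\f38)&(\f12,-\f13)&(\f23,-\f{37}{144})\\
2hB_1&(2,-\f52)&(3,-\f43)&(\f{11}3,-\f{13}{36})\\
L_0&(\f14,-\f18)&(\f12,\f1{12})\\
2hL_0&(2,-\f12)&(3,\f43)\\
L'&(\f14,-\f18)&(\f38,\f5{48})\\
\Pi&(\f18,-\f1{16})&(\f{17}{72},-\f{43}{432})\\
L_1&(\f5{12},-\f{19}{72})\\
B_{11}&(\f5{12},-\f{61}{72})
\end{array}$
\caption{The brackets $\br{z^j}f$.}
\label{t1}
\end{table}

\paragraph{Scalar vertices.}
The fermion loop crossed by a scalar is $\f12\Tr(y^aS_wy^bS_{w'})D_{ab}$, where $D=1/t-U/t^2+U^2/t^3-\dots$ is the scalar chain. Four units of mass dimension can be shared among the three chains in six ways. With $\nu=\nu(w)$ and $\nu'=\nu(w')$, and including gluon exchange, Eqs.~\eqref{chain} and \eqref{sub} give
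\begin{align}
\rho_V={}&-\sum_{|w|=4}\Big(\f12\br{z^{\nu+1}}G\Tr[aaw]+\br{z^{\nu+1}}{(h-1)G}\Tr C[w]\Big)\nonumber\\
&-\sum_{|w|=3,\,|w'|=1}\Big(\br{z^\nu}{B_{\nu'}}\Tr[awaw']-\br{z^\nu}{2hB_{\nu'}}\Tr C[ww']\Big)\nonumber\\
&+\sum_{|w|=|w'|=2}\Big(\f14\kappa_{\nu\nu'}\Tr[awaw']+\f12(1+\kappa_{\nu\nu'})\Tr C[ww']\Big)\label{rhoV}\\
&-U_{ab}\sum_{|w|=2}\br1{L_\nu}\Tr[abw]-\f12U_{ab}\!\!\sum_{|w|=|w'|=1}\!\!\br1{B_{\nu\nu'}}\Tr[awbw']+\f12\br1\Pi N^{ab}U_{ac}U_{cb}.\nonumber
\end{align}
The third line has no subdivergence. Its integrands are $-\f12$ and $-(h-1)$ times $z^{\nu'+1}K_\nu$. Thus $\kappa_{\nu\nu'}=-2\{z^{\nu'+1}K_\nu\}$, that is $\kappa_{00}=\f12$, $\kappa_{01}=\kappa_{10}=\f56$ and $\kappa_{11}=\f{55}{48}$.

For the kinetic term, expand $(\slashed q+\slashed p)/(\bar q+p)^2=s+s'+s''+\dots$ at $t=p^2=1$. With $\xi=q\cdot p$,
\begin{equation}
s=\slashed q,\qquad s'=\slashed p-2\xi s,\qquad s''=-2\xi\slashed p+(4\xi^2-1)s .
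\end{equation}
Let $\tr$ be the Dirac trace normalised to $\tr1=1$. The one-loop integrand is $-W$, where $\tr(s''s)\to W=z(2z-1-h)/h$. The self-energy and vertex corrections follow from Eq.~\eqref{sub}.

In the vertex graph there is also a finite term with one derivative on each fermion chain. Each chain is then $(1-2z)\xi\pm\f12(\slashed p\slashed q-\slashed q\slashed p)$. For scalar and gluon exchange this gives respectively
\[
F_s=z+2z^2(K_1-1)/h,\qquad F_g=-z-4z^2(K_1-1)-(h-2)(2h-1)z/h .
\]
Altogether
\begin{align}
\rho_\phi^{ab}={}&\br{zW}G\Tr[ccab]+\big(2\br W{B_1}+\{F_s\}\big)\Tr[cacb]\nonumber\\
&+\big(2\br{zW}{(h-1)G}-2\br W{2hB_1}+\{F_g\}\big)\Tr C[ab].\nonumber
\end{align}
In order, the six brackets are $(-\f5{24},\f{43}{288})$, $(-\f5{24},\f{11}{36})$, $-\f{13}{32}$, $(-\f{11}{24},\f{31}{288})$, $(-\f43,\f{59}{36})$ and $\f{13}8$. Therefore
\begin{equation}
\rho_\phi^{ab}=(-\f5{24},\f{43}{288})\Tr[ccab]+(-\f5{12},\f{59}{288})\Tr[cacb]+(\f74,-\f{23}{16})\Tr C[ab].
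\label{rhophi}
\end{equation}

\paragraph{Fermion vertices.}
Table~\ref{t2} gives $\rho_M$. Its first five rows have the letter $w$ on the inner and outer lines of the rainbow, on the fermion line of the self-energy insertion, and on the side and middle lines of the crossed graph. The next two rows collect the same graphs with one scalar replaced by a gluon. In the row $C[awa]$, the first two terms come from the inner line of the rainbow, with the gluon inside and outside.

Table~\ref{t3} gives $\rho_\psi$. The external momentum is routed through the outer boson of the rainbow and through the fermion of the self-energy insertion. In the crossed graph it passes through the boson of one side chain and the fermion of the other. The two derivatives then add up to $-i\slashed p/t^2$, multiplied by a vertex from Eq.~\eqref{sub}.

The mixed terms in these tables require
\begin{gather*}
\br{2hz}G=(2,-\f32),\quad\br{2hz^2}G=(\f83,-\f{29}{18}),\quad\br{2hz}{B_1}=(3,-\f73),\\
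\br{2h}{L'}=(\f32,-\f14),\quad\br{2hz}{L'}=(2,\f23),\quad\br{2h-2}{L'}=(1,0),\\
\br{z^2/h}{(h-1)G}=(\f13,\f1{36}),\quad\br{(h-1)z^2/h}G=(\f13,-\f5{36}).
\end{gather*}

\begin{table}[ht]
\centering\small
$\begin{array}{l|l|cc}
\text{structure}&\text{coefficient}&w=m&w=X\\\hline
[abwba]&\br z{B_\nu}&(\f14,-\f18)&(\f12,-\f13)\\
{[abbwa]+[awbba]}&\f12\br{z^{\nu+1}}G&(\f18,-\f1{16})&(\f5{24},-\f{11}{144})\\
N^{ab}[awb]&\br{z^\nu}\Pi&(\f18,-\f1{16})&(\f{17}{72},-\f{43}{432})\\
{[awbab]+[babwa]}&\br{z^\nu}{L_0}&(\f14,-\f18)&(\f12,\f1{12})\\
{[abwab]}&-\{z^\nu E\}&(0,\f14)&(0,\f7{12})\\
C[awa]&-\br z{2hB_\nu}-\br{2hz}{B_\nu}+2\br{z^{\nu+1}}{(h-1)G}&(-\f{13}2,\f{23}4)&(-\f{61}6,\f{205}{36})\\
&\quad-2\br{z^\nu}{2hL_0}-4\{(h-1)z^\nu E\}\\
C([aaw]+[waa])&-\f12\br{2hz^{\nu+1}}G+\br{2hz^\nu}{L'}&(\f12,\f12)&(\f23,\f{53}{36})\\\hline
V_{abc}[abc]&\{E\}=-\f14
\end{array}$
\caption{The counterterm $\rho_M$. The first seven rows are summed over $w=m,X$.}
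\label{t2}
\end{table}

\begin{table}[ht]
\centering\small
$\begin{array}{l|l|c|l|c}
\text{structure}&\text{brackets for }\rho_\psi&\rho_\psi&\text{brackets for }\rho_g-\rho_\psi&\rho_g\\\hline
[abba]&-\f12\br{z^2/h}G&(-\f1{24},\f1{144})&\br{uz}G-\f12\br z\Delta&(-\f1{12},-\f5{72})\\
N^{ab}[ab]&-\br{1-z/h}\Pi&(-\f5{72},\f{19}{432})&\br u\Pi&(-\f{13}{72},\f{35}{432})\\
{[abab]}&-\br1{L_0}&(-\f14,\f18)&2\br u{L_0}+\f12\{uE\}&(-\f34,-\f18)\\
C[aa]&-\br{z^2/h}{(h-1)G}+\br1{2hL_0}&(\f73,-\f7{18})&I_{\rm in}+I_{\rm out}&(\f{14}3,\f{35}9)\\
&-\br{(h-1)z^2/h}G+\br{2h-2}{L'}&&\\
C_A[aa]&&0&I_3-\f12I_{\rm in}&(\f7{12},-\f{43}{72})
\end{array}$
\caption{The counterterms $\rho_\psi$ and $\rho_g$, with $\Delta=B_0-B_1$.}
\label{t3}
\end{table}

\paragraph{The quark--gluon vertex.}
For a constant gluon field,
\begin{equation}
-S\,i\slashed A\,S=A\cdot\partial_qS+iu\slashed A/t .
\label{ward}
\end{equation}
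The derivative terms along the open line reproduce $\rho_\psi$, as in the usual Ward identity. The remainder $iu\slashed A/t$ is inserted at the same places as the letter $w$ in Table~\ref{t2}. It vanishes for $D$-dimensional numerators, so its Dirac algebra can be done at $h=2$. This gives the first three rows of Table~\ref{t3}.

In the mixed graphs, the insertions on quark lines spanned by the virtual gluon and on the other quark lines give respectively
\begin{align}
I_{\rm in}&=-2\br z\Delta+2\br{uz}G-4\br u{L'}+2\{uE\}=(\f23,\f{11}9),\nonumber\\
I_{\rm out}&=2\br{uz}{(h-1)G}-2\br u{2hL_0}=(\f53,\f{55}{18}).
\end{align}
Their colour factors are $C-C_A/2$ and $C$. The three-gluon vertex has the colour factor $C_A/2$. It equals the derivative of the gluon propagator plus $(k_\mu A_\nu+k_\nu A_\mu)/\bar k^4$, where $k$ is the gluon momentum along the quark flow.

In the $C_A$ part, the derivative terms only shift the momentum around the circuit made of the gluon and the spanned quark lines, so they drop out. The three-gluon remainder gives
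\begin{equation}
I_3=-\f12\br{z^2}G+\br{(h-1)z/h}{L_0}+\br z{(h-1)G}+\{z^2/(2h)\}=(\f{11}{12},\f1{72}).
\end{equation}
The first term is the rainbow with the gluon outside. The second, equal to $(\f38,\f5{48})$, has the gluon inside. The last two come from the crossed graphs.

\paragraph{Two gluons and up to two scalars.}
Here $A$ can be taken constant and abelian, and the momentum of the quark loop can be shifted by $-A$. Write $S_m=(m-i\slashed q)/d$ with $d=t+m^2$. The shifted propagator is $S_m+\delta_1+\delta_2+\mathcal O(A^3)$, where
\begin{align}
\delta_1&=-S_m\,i\slashed A\,S_m-A\cdot\partial S_m=i\slashed A\,\tilde q^2/d^2,\nonumber\\
\delta_2&=-\f12\big(\delta_1\,i\slashed AS_m+S_m\,i\slashed A\,\delta_1+A\cdot\partial\delta_1\big)=\slashed A(m+i\slashed q)\slashed A\,\tilde q^2/d^3 .
\end{align}
At first order in $A$ and $t=1$, the chains multiplying the words $\emptyset$, $m$, $X$, $mm$, $mX$ (or $Xm$) and $XX$ are
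\[
iu\slashed A,\qquad0,\qquad-2u\,q\cdot A,\qquad-2iu\slashed A,\qquad-iu\slashed A,\qquad-iu(z\slashed A+2\slashed q\,q\cdot A).
\]
At second order the direction of $A$ can be averaged. The chains are then $\f12uA^2S$, $uA^2$ and $-\f32uA^2S$ for all words of length 0, 1 and 2. Sharing the two gluons between the two fermion chains gives
\begin{equation}
\rho_{A\phi}=\sum_{|w|=2}\alpha_w\Tr A^2[aaw]+\sum_{|w|=|w'|=1}\alpha_{w,w'}\Tr A^2[awaw']+\alpha_U\,U_{ab}\Tr A^2[ab],
\label{rhoAphi}
\end{equation}
with
\begin{align*}
\alpha_w&=\f34\br{uz}G+\br{p_w}\Delta+\f12\{uzK_\nu\},\qquad p_{mm}=2u,\quad p_{mX}=p_{Xm}=u,\quad p_{XX}=\f32uz,\\
\alpha_{w,w'}&=\f12\br u{B_\nu+B_{\nu'}}+\f12\nu\nu'\{uz(1-K_1)\},\qquad
\alpha_U=\f12\br1{L_0-L_1+B_0-2B_1+B_{11}}.
\end{align*}
The values are
\begin{gather}
\alpha_{mm}=(-\f18,\f7{16}),\quad\alpha_{mX}=\alpha_{Xm}=(-\f18,\f{13}{48}),\quad\alpha_{XX}=(-\f18,\f{49}{192}),\quad\alpha_U=(-\f18,\f1{48}),\nonumber\\
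\alpha_{m,m}=(-\f14,\f18),\quad\alpha_{m,X}=\alpha_{X,m}=(-\f14,\f1{24}),\quad\alpha_{X,X}=(-\f14,-\f7{192}).
\label{alphas}
\end{gather}

\paragraph{Gluon vertices.}
Lorentz invariance and charge conjugation leave five operators,
\begin{align}
\rho_A=\Tr\,[aa]\Big(&c_1\,\partial_\mu A_\nu\partial_\mu A_\nu+c_2\,(\partial\cdot A)^2+ic_3\,\partial_\mu A_\nu(A_\mu A_\nu-A_\nu A_\mu)\nonumber\\
&+c_4\,A_\mu A_\mu A_\nu A_\nu+c_5\,A_\mu A_\nu A_\mu A_\nu\Big).
\label{rhoA}
\end{align}
Let $p$, $n$ and $n'$ be orthonormal. Slashes are implied inside traces. The two-point function with polarisation $n$ determines $c_1$. Its one-loop trace is $\tr(ns''ns)\to Q=z-2z^2/(h+1)$.

The subgraph with one gluon and no derivative is $-\f12G((h-1)\slashed n-\ep s\slashed ns)$. With one derivative, Eq.~\eqref{rank3} gives $\f34s\slashed n\slashed p-\f14\slashed p\slashed ns-\f12\xi s\slashed ns+\f12(h-1)\xi\slashed n$. The trace of the latter with $s'\slashed ns$ averages to
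\[
J=\frac{3h-1}{4h}z+\Big(\frac{h-1}{2h+2}-\frac3{4h}\Big)z^2+\frac{z^3}{2h}.
\]
Hence
\begin{equation}
c_1=-\f12\br{zQ}G+\f12\br Q{(h-1)G}-\f12\{zW+J\}=(-\f1{12},\f{19}{288})+(\f18,-\f5{48})+\f{11}{192}.
\label{c1}
\end{equation}

The other coefficients follow from Eq.~\eqref{ward}. Consider a colour-ordered vertex whose last gluon has zero momentum and polarisation $e$. It equals the derivative of the vertex with one gluon less, plus the amplitude $\mathcal M$ in which $-u\slashed e$ replaces one propagator $s$ between the two neighbours of that gluon. Summing over the positions of the scalar line,
\[
\mathcal M=\br{P_1}G+\br{P_2}\Delta+\br{P_3}{(h-1)G}+\{F\}.
\]
Here $P_1$ and $P_2$ come from self-energy graphs with the insertion outside and inside the subgraph, and $P_3$ and $F$ come from vertex graphs. Set $\zeta=1-K_1$. For two further gluons with momenta $\pm p$ and polarisations $e_1,e_2$,
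\begin{gather*}
P_1=-uz\tr(e_1pe_2e),\qquad P_2=-\tr(e_1s'e_2ses),\qquad P_3=u\tr(e_1s'e_2e),\\
F=-\f u2\tr(e_1s'se_2se+se_1ss'e_2e)-\zeta\tr(ee_1ss'e_2s+se_1s'se_2e).
\end{gather*}
For three further gluons at zero momentum, with $R=\tr(e_1se_2se_3e)$,
\begin{gather*}
P_1=-2uzR,\qquad P_2=-\tr(e_1se_2se_3ses),\qquad P_3=\f32uR,\\
F=-\f{uz}2\tr(se_1e_2se_3e+z\,e_1e_2e_3e+e_1se_2e_3se)-\zeta z\tr(ee_1e_2se_3s+se_1se_2e_3e).
\end{gather*}
Table~\ref{t4} evaluates four configurations. Together with Eq.~\eqref{c1} they give
\begin{equation}
c_1=(\f1{24},\f{11}{576}),\quad c_2=(-\f1{24},\f{11}{288}),\quad c_3=(\f16,\f{49}{288}),\quad c_4=(\f18,\f{37}{192}),\quad c_5=(-\f18,-\f7{48}).
\label{cs}
\end{equation}

\begin{table}[ht]
\centering\small
$\begin{array}{l|cccc|l}
(e_1,\dots,e)&P_1&P_2&P_3&F&\mathcal M\\\hline
(n,n,p)&uz&-\f z2-\f{z^2}6&-\f12u(2-z)&\zeta z^2-\f12u^2z&2c_3-4c_1=(\f16,\f{19}{72})\\
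(n,p,n)&-uz&\f z2-\f{z^2}6&\f12u(2-z)&\f12uz-\zeta z&-c_3-2c_2=(-\f1{12},-\f{71}{288})\\
(n,n,n,n)&uz^2&0&-\f34uz&\zeta z^2-\f32uz^2&4c_4+4c_5=(0,\f3{16})\\
(n,n',n,n')&-uz^2&\f23z^2&\f34uz&\f12uz^2-\zeta z^2&4c_5+2c_3=(-\f16,-\f{35}{144})
\end{array}$
\caption{Relations between the gluon counterterms.}
\label{t4}
\end{table}

\paragraph{Validation.}
The calculation is entirely analytic and has been checked in three ways.

First, the barred terms of Eqs.~\eqref{bracket} and \eqref{finite} contain the two-loop UV poles, which test the graphs, signs and symmetry factors. They give the anomalous dimensions
\[
\gamma_\psi=-\f18[abba]-\f38N^{ab}[ab]-2C[aa],\qquad\gamma_\phi^{ab}=-\f34\Tr[ccab]-\f12\Tr[cacb]+\f52\Tr C[ab].
\]
The rows of Table~\ref{t2} contribute $-2,-1,-1,0,2,16,6,-2$ to the Yukawa beta function. The six scalar-exchange structures of Eq.~\eqref{rhoV} contribute $1,2,1,0,1,-\f12$ to that of the potential, and the gluon-exchange terms add up to $-2$. These are the known coefficients~\cite{MV}. The pole of the graphs in Eq.~\eqref{c1} also gives the known Yukawa term of the QCD beta function.

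Second, replacing the scalars by photons tests the four-dimensional terms. For the electron self-energy, the rainbow, crossed and vacuum polarisation graphs give
\[
(-\f76,-\f{11}{36})+(3,\f32)+(-\f79,\f{59}{54})=(\f{19}{18},\f{247}{108}).
\]
In the conventions of Ref.~\cite{PZZ2}, we also obtain $(\f{13}9,\f{191}{27})$ for the vertex, $(\f23,-\f{71}{18})$ and $-\f{11}{12}$ for the two structures of the photon self-energy, and $-3$ for the four-photon vertex. These are all the massless two-loop counterterms of that reference.

Third, three combinations of the $c_i$ have been recomputed directly in the manner of Eq.~\eqref{c1}, without Eq.~\eqref{ward}:
\begin{align*}
c_1+c_2&=(-\f1{24},\f7{144})+(\f1{24},-\f1{144})+\f1{64},\\
c_4+c_5&=(-\f1{24},\f7{144})+(\f1{24},-\f1{144})+\f1{192},\\
c_5&=(\f14,-\f7{96})+(-\f38,-\f5{48})+\f1{32}.
\end{align*}
They agree with Eq.~\eqref{cs}.

\section{The 2HDM at two loops}

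In the Higgs basis used in Ref.~\cite{D1}, the Minkowski Yukawa Lagrangian of the generic model is
\begin{equation}
-\mathcal L_Y=\bar Q\Big(\f{\sqrt2}vM_u\tilde H_1+G^U\tilde H_2\Big)u_R+\bar Q\Big(\f{\sqrt2}vM_dH_1+G^DH_2\Big)d_R+\bar L\Big(\f{\sqrt2}vM_eH_1+G^LH_2\Big)e_R+\text{h.c.}
\end{equation}
For vanishing electroweak gauge couplings this is a case of Eq.~\eqref{lag}. The $\phi_a$ are the eight real components of $H_1-\langle H_1\rangle$ and $H_2$, including the Goldstone bosons, and the $Y^a$ are their coefficients in $-\mathcal L_Y$. The neutrinos are given uncoupled right-handed partners. Sums over $a$ are invariant under the rotation to the mass eigenstates. No condition is needed on flavour, CP, alignment or the number of massless quarks.

The new vertices of the model are then Eq.~\eqref{dL}, with the coefficients in Eqs.~\eqref{rhoV}, \eqref{rhophi}, \eqref{alphas} and \eqref{cs} and in Tables~\ref{t1}--\ref{t3}. Each term keeps its sign relative to the corresponding tree-level term under continuation to Minkowski space.

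In the graphs left out of Eq.~\eqref{dL}, the Yukawa matrices enter at most through one letter on the open line or one trace $\Tr[ww']$. The results of Refs.~\cite{LPZZ1,LPZZ2} thus apply once these flavour factors are replaced. The two sets together provide $\delta\mathcal R_2$ for any process with quarks, leptons, gluons and Higgs bosons.

As an illustration, consider the type II model with the Yukawa couplings $y_t$ to $\Phi_u$ and $y_b$ to $\Phi_d$, no quark mixing, and
\[
V\supset\f12\lambda_1|\Phi_d|^4+\f12\lambda_2|\Phi_u|^4+\lambda_3|\Phi_d|^2|\Phi_u|^2+\lambda_4|\Phi_d^\dagger\Phi_u|^2+\f12\big(\lambda_5(\Phi_d^\dagger\Phi_u)^2+\text{h.c.}\big).
\]
A sum over $a$ can only connect a $Y$ to a $Y^\dagger$, so three rows of Table~\ref{t2} survive. In the $\bar Q\,t_R$ component,
\begin{gather*}
[abwab]=y_t^4\,w,\qquad[aaw]+[waa]=(3y_t^2+y_b^2)\,w,\\
V_{abc}[abc]=\big(3\lambda_2y_t^2+(\lambda_3-\lambda_4)y_b^2\big)(m+X).
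\end{gather*}
The new two-loop rational vertex for $H^-\bar b_Lt_R$ is therefore the tree-level vertex multiplied by
\begin{equation}
\frac1{(16\pi^2)^2}\left[\frac7{12}y_t^4-\frac34\lambda_2y_t^2-\frac14(\lambda_3-\lambda_4)y_b^2+g_s^2\,(3y_t^2+y_b^2)\Big(\frac8{9\ep}+\frac{53}{27}\Big)\right].
\end{equation}
The same factor applies to the neutral Higgs couplings of the top quark. The other chirality, $H^+\bar t_Lb_R$, follows from $y_t\leftrightarrow y_b$ and $\lambda_2\to\lambda_1$.

\section{Summary}

The two-loop rational vertices that involve an internal scalar, or only external scalars, have been obtained for every theory of the form~\eqref{lag}. They extend the rational part of the one-loop 2HDM of Ref.~\cite{D1} to two loops, and they add the Yukawa, quartic and mixed QCD--Yukawa terms to the two-loop results of Refs.~\cite{LPZZ1,LPZZ2}. The same formulae hold for the Standard Model and for any number of doublets and singlets. Electroweak gauge bosons are not included, and the vertices have not been implemented in a generator. As in the earlier two-loop work, they account for the rational terms of UV origin, while the treatment of those of infrared origin remains open.

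\end{document}
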